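\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\renewcommand{\o}{\mathfrak{O}}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\varpi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sm}{\mathcal{C}^\infty}
\newcommand{\diag}{\mathrm{diag}}

\title{\textbf{On the local Bump-Friedberg $L$-function:\\ exact ideal, $\epsilon$-factor and test vectors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
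Let $\pi$ be an irreducible representation of $GL(n,F)$ with Langlands parameter $\phi_\pi$, where $F$ is a non-archimedean local field of any characteristic, and let $\alpha,\beta$ be characters of $F^*$. We prove that the twisted Bump-Friedberg integrals of $\pi$ span exactly
$$L(s_1,\phi_\pi\otimes\alpha)L(s_2,\Lambda^2\phi_\pi\otimes\beta)\,\C[q^{\pm s_1},q^{\pm s_2}],$$
and that their $\e$-factor is the Galois one. Hence Matringe's equality of $L$-factors survives every specialisation, as he expected. When $F$ is $p$-adic and $\pi$ is generic, we prove moreover that $L(s_1,\phi_\pi)L(s_2,\Lambda^2\phi_\pi)$ is a single Bump-Friedberg integral.
\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements, and let $\pi$ be an irreducible representation of $GL(n,F)$ with Langlands parameter $\phi_\pi$. Bump and Friedberg \cite{BF} introduced integrals $\Psi(W,\Phi)$ depending on two complex variables $s_1=s+t+1/2$ and $s_2=2s$, on a Whittaker function $W$ and on a Schwartz function $\Phi$. For $p$-adic $F$, Matringe proved that their gcd over the principal ring $\C(q^{-t})[q^{\pm s}]$ is $L(s_1,\phi_\pi)L(s_2,\Lambda^2\phi_\pi)$ (\cite{M2}, Theorem 3.3). Such a gcd does not detect isolated common zeroes. Accordingly, the gcd $L^{lin}(s,t,\pi)$ for fixed $t$, defined in \cite{M1}, is in general identified with the Galois factor only outside a finite set of values of $q^{-t}$, which he expected to be empty (\cite{M2}, Proposition 3.11). The $\e$-factor is not computed there. Recently Jin, Liu and Sun \cite{JLS} computed it over archimedean fields, and over $p$-adic fields when the cuspidal support consists of characters. In these cases they also exclude common zeroes if the exponents of $\pi$ lie in an interval of length less than $1/2$.

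We settle both questions for all irreducible $\pi$, all $F$, and all twists by characters $\alpha,\beta$ of $F^*$. The $\C$-span of the integrals is
$$L(s_1,\phi_\pi\otimes\alpha)L(s_2,\Lambda^2\phi_\pi\otimes\beta)\,\C[q^{\pm s_1},q^{\pm s_2}]$$
(Theorem \ref{equal}), so Matringe's exceptional set is empty (Corollary \ref{lin}). The functional equation holds with the Galois $\e$-factor (Theorem \ref{FE}), which gives the non-archimedean case of Conjecture 4 of \cite{BF}.

One can then ask whether the $L$-factor is one integral rather than a sum of integrals. Newforms only give the ``formal'' $L$-factor, which in general has fewer poles (\cite{MY}; see \cite{Jo} for this strong test vector problem). We prove that for $F$ $p$-adic, $\alpha=\beta=\1$ and every generic $\pi$, there is a pair $(W,\Phi)$ with
$$\Psi(W,\Phi)=L(s_1,\phi_\pi)L(s_2,\Lambda^2\phi_\pi)$$
(Theorem \ref{test}). The pair is not explicit, and we do not prove that it exists in the full generality of Theorem \ref{equal}.

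The main new tool is Proposition \ref{cut}: each term of the expansion of an integral in powers of $q^{-s_1}$ is again a sum of integrals. This separates the two variables. Its proof is inspired by the use of the unipotent radical of the Shalika subgroup in \cite{FJ}. We combine it with the argument of Section 9 of \cite{JPS} for standard modules. The functional equation is deduced from \cite{JLS} by globalisation and density, in the spirit of \cite{BP}, and then by close fields. Theorem \ref{test} also uses results on linear periods from \cite{ALMSY} and \cite{Ge}.

\subsection{Notations}

We write $\o$ for the integers of $F$, $\w$ for a uniformiser, $val$ for the valuation and $|.|$ for the normalised absolute value. Let $G_n=GL(n,F)$ and $\nu(g)=|g|=|\det g|$. The groups $B_n=A_nN_n$, $P_n$, $K_n$ and $K_n(l)$ are the upper Borel subgroup, the mirabolic subgroup, $GL(n,\o)$ and its congruence subgroup of level $l$. We embed $G_k$ in the upper left corner of $G_n$, and $w\in G_n$ is the antidiagonal permutation matrix. We fix a nontrivial character $\theta$ of $F$, and set $\theta(x)=\theta(\sum x_{i,i+1})$ for $x\in N_n$.

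Put $m=\lceil n/2\rceil$ and $m'=\lfloor n/2\rfloor$. For $(g_1,g_2)\in G_m\times G_{m'}$, let $h=h(g_1,g_2)\in G_n$ have $g_1$ in the odd rows and columns, $g_2$ in the even ones, and zeroes elsewhere. These matrices form a group $H_n$, and we set $N_n^\sigma=N_n\cap H_n$ and
$$\Delta(h)=\det g_1/\det g_2.$$
Let $h^\circ$ be $g_1$ if $n$ is odd and $g_2$ if $n$ is even, and let $l_n(h)=eh^\circ$, where $e=(0,\dots,0,1)\in F^m$. The group $H_n$ acts on $\Sc=\sm_c(F^m)$ by $(h\Phi)(x)=\Phi(xh^\circ)$. We set $\widehat\Phi(y)=\int\Phi(x)\theta(x\,{}^ty)dx$, with the self-dual measure.

Finally $\alpha,\beta$ are characters of $F^*$, and
$$X=q^{-s_1},\qquad Y=q^{-s_2},\qquad R=\C[X^{\pm1},Y^{\pm1}].$$
Shifting $s_1$ and $s_2$, we assume in the proofs that $\alpha$ and $\beta$ are unitary.

\subsection{Representations of Whittaker type}

A representation of Whittaker type is a normalised product $\pi=\d_1\times\dots\times\d_r$ of essentially square-integrable representations. It has a unique Whittaker functional up to scalars, hence a space $W(\pi,\theta)$ of Whittaker functions. Its central character is $\omega_\pi$. Let $e_i$ be the real number such that $\nu^{-e_i}\d_i$ is unitary. If $e_1\geq\dots\geq e_r$, then $\pi$ is of Langlands type. As in \cite{M2}, the Whittaker model of an irreducible representation is that of the representation of Langlands type of which it is the quotient. The map $W\mapsto\widetilde W$, where $\widetilde W(g)=W(w\,{}^tg^{-1})$, is a bijection from $W(\pi,\theta)$ to $W(\widetilde\pi,\theta^{-1})$, with $\widetilde\pi=\d_r^\vee\times\dots\times\d_1^\vee$.

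We will use families. For unitary $\d_i$ and $u\in\C^r$, put $\pi_u=\nu^{u_1}\d_1\times\dots\times\nu^{u_r}\d_r$. The polynomial sections of $\pi_u$ form a module $\mathcal V$ over $D=\C[q^{\pm u_1},\dots,q^{\pm u_r}]$. The Jacquet integral is a $D$-linear Whittaker functional $\mathcal V\to D$, nonzero at every $u$ (\cite{CS}, \cite{Sh1}). So each $f\in\mathcal V$ has a $D$-valued Whittaker function $W_f$, and the specialisations of the $W_f$ exhaust $W(\pi_u,\theta)$.

We also recall Proposition 9.1 of \cite{JPS}.

\begin{prop}\label{jps}
Let $\pi=\pi_1\times\pi_2$, with $\pi_1,\pi_2$ of Whittaker type on $G_{n-k}$ and $G_k$, $0<k<n$. For $W_2\in W(\pi_2,\theta)$ and $\varphi\in\sm_c(F^k)$, there is $W\in W(\pi,\theta)$ such that $W(g)=W_2(g)\varphi((0,\dots,0,1)g)|g|^{(n-k)/2}$ for $g\in G_k$.
\end{prop}

\subsection{Local Langlands correspondence and local factors}

For $\pi$ as above, put $\phi=\phi_\pi=\oplus_i\phi_{\d_i}$. We set
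$$L_1=L(s_1,\phi\otimes\alpha),\qquad L_2=L(s_2,\Lambda^2\phi\otimes\beta),\qquad L^{Gal}=L^{Gal}(\pi)=L_1L_2.$$
We define $\widetilde L_1,\widetilde L_2,\widetilde L^{Gal}$ by substituting $(1-s_1,1-s_2,\phi^\vee,\alpha^{-1},\beta^{-1})$ for $(s_1,s_2,\phi,\alpha,\beta)$. We also set
$$\e^{Gal}=(\alpha\beta^n)(-1)^{m'}\,\e(s_1,\phi\otimes\alpha,\theta)\,\e(s_2,\Lambda^2\phi\otimes\beta,\theta)\in R^\times.$$
Two standard facts will be used.
\begin{itemize}
\item[(L1)] The poles of $L(s,\phi_{\d_i}\otimes\alpha)$ satisfy $Re(s)\leq-e_i$. Those of $L(s,\phi_{\d_i}\otimes\phi_{\d_j}\otimes\beta)$, and for $i=j$ those of $L(s,\Lambda^2\phi_{\d_i}\otimes\beta)$, satisfy $Re(s)\leq-e_i-e_j$.
\item[(L2)] An irreducible $\pi$ is generic if and only if $L(1,\phi\otimes\phi^\vee)$ is finite. In that case $L(s,\phi)$ and $L(1-s,\phi^\vee)$ have no common pole: the tensor product of the two corresponding eigenvectors would make $L(1,\phi\otimes\phi^\vee)$ infinite.
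\end{itemize}

\section{The Bump-Friedberg integrals}

\subsection{Definition}

Let $\kappa_n=1/2$ for $n$ even and $\kappa_n=0$ for $n$ odd. Define a character of $H_n$ by
$$\xi(h)=\xi_n(h)=\alpha(\Delta(h))|\Delta(h)|^{s_1-\kappa_n}\beta(\det g_2)|g_2|^{s_2}.$$
For $\pi$ of Whittaker type, $W\in W(\pi,\theta)$ and $\Phi\in\Sc$, put
$$\Psi(W,\Phi)=\int_{N_n^\sigma\backslash H_n}W(h)\Phi(l_n(h))\xi(h)dh.$$
When $\alpha=\beta=\1$, $s_1=s+t+1/2$ and $s_2=2s$, this is $\Psi(s,t,W,\Phi)$ of \cite{M2}. We write $\widetilde\Psi(W,\Phi)$ for the integral of $(\widetilde W,\widehat\Phi)$ at $(1-s_1,1-s_2,\alpha^{-1},\beta^{-1})$. Let $I(\pi)$ be the $\C$-span of the $\Psi(W,\Phi)$. It is an $R$-module, because
\begin{equation}\label{equiv}\Psi(hW,h\Phi)=\xi(h)^{-1}\Psi(W,\Phi)\end{equation}
and every monomial is a value of $\xi$ up to a scalar. Put $T_{2j}=Y^j$ and $T_{2j+1}=XY^j$.

\begin{prop}\label{rat}
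For each family $\pi_u$ there is a finite product $Q$ of factors $1-bT_k$, with $1\leq k\leq n$, $b\in D^\times$ and $|b(0)|\leq1$, with the following property. For $f\in\mathcal V$ and $\Phi\in\Sc$, the integral $\Psi(W_f,\Phi)$ converges absolutely when all the $|b(u)T_k|$ are less than $1$, and $Q\Psi(W_f,\Phi)\in D\otimes R$.
\end{prop}
\begin{proof}
Let $z_k=\diag(\w I_k,I_{n-k})$, and $z^j=\prod z_k^{j_k}$ for $j\in\Z^n$. On $A_n$ the modulus characters satisfy $\d_{B_n\cap H_n}=\d_{B_n}^{1/2}|\Delta|^{-\kappa_n}$. By the Iwasawa decomposition, the integral is therefore a finite linear combination of series $\sum_jc(j)\prod T_k^{j_k}$, where
$$c(j)=(\chi\d_{B_n}^{-1/2}W_{f'})(z^j)\,\Phi'(\w^{j_n}e),$$
$\chi$ is a unitary character, $f'\in\mathcal V$ and $\Phi'\in\Sc$. Here $c(j)=0$ as soon as one $j_k$ is sufficiently negative.

Let $k<n$. By the geometric lemma \cite{BZ}, the operator $(\chi\d_{B_n}^{-1/2})(z_k)z_k$ on the unnormalised Jacquet module of $\mathcal V$ of type $(k,n-k)$ is killed by a polynomial $\prod(T-b)$ with $b\in D^\times$. We have $|b(0)|\leq1$ because $\pi_0$ is tempered. If a vector has zero image in this Jacquet module, its Whittaker function vanishes at $z^j$ for $j_k$ large, uniformly in the other indices. So, regarding the $T_k$ as independent variables, multiplication by $\prod(1-bT_k)$ makes the degree of the series in $T_k$ bounded. For $k=n$ one factor given by the central character does the same, since $\Phi'$ is constant near $0$. The product $Q$ of all these factors turns the series into a Laurent polynomial, and both assertions follow.
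\end{proof}

The same proof applies to $\widetilde\Psi(W_f,\Phi)$, with $1-s_i$ in place of $s_i$.

\subsection{Two stability properties}

Let $W$ be a Whittaker function on $G_k$. Let $C\subset H_k\cap K_k$ be an open subgroup which fixes $W$ and on which $\xi_k$ is trivial, and let $\Phi_C$ be the characteristic function of $l_k(C)$. Then $\Phi_C\circ l_k$ is the characteristic function of $(P_k\cap H_k)C$. For $h\in H_{k-1}\subset H_k$ one has $\xi_k(h)|h^\circ|^{-1}=\xi_{k-1}(h)|h|^{-1/2}$, where $h^\circ$ is taken in $H_k$. Hence
\begin{equation}\label{mir}
\Psi(W,\Phi_C)=c\int_{N_{k-1}^\sigma\backslash H_{k-1}}W(h)|h|^{-1/2}\xi_{k-1}(h)dh
\end{equation}
with a constant $c>0$.

\begin{prop}\label{her}
If $\pi$ is of Whittaker type, then $1\in I(\pi)$. If $\pi=\pi_1\times\pi_2$ as in Proposition \ref{jps}, then $I(\pi_2)\subset I(\pi)$.
\end{prop}
\begin{proof}
Let $\mathcal W_k$ be the space of functions $|g|^{(k-n)/2}W(g)$ on $G_k$, for $W\in W(\pi,\theta)$. Let $I_k$ be the span of their Bump-Friedberg integrals on $G_k$, with $I_0=\C$. For $0<k<n$, convolution along the column $k+1$ of $N_n$ shows that $\mathcal W_k$ is stable under multiplication by Schwartz functions of the last row. So in an integral of $I_k$ we can absorb $\Phi$ into the Whittaker function, and (\ref{mir}) gives $I_k\subset I_{k+1}$ for $0\leq k<n$. Now $I_n=I(\pi)$, and $I(\pi_2)\subset I_k$ by Proposition \ref{jps}.
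\end{proof}

For $k\in\Z$, let $[\Psi(W,\Phi)]_k$ be the part of the integral on which $val(\Delta(h))=k$. It is the term of degree $k$ of its Laurent expansion at $X=0$.

\begin{prop}\label{cut}
Let $\pi$ be of Whittaker type. Then $[\Psi(W,\Phi)]_k\in I(\pi)$. If $n$ is even, there is $W'\in W(\pi,\theta)$, depending only on $W$ and $k$, such that $[\Psi(W,\Phi)]_k=\Psi(W',\Phi)$ for all $\Phi$.
\end{prop}
\begin{proof}
For a matrix $x\in\M_{m,m'}(F)$, let $\mathbf n(x)$ be the sum of $I_n$ and the matrix with $x_{ij}$ in position $(2i-1,2j)$. This is a homomorphism, and $h\mathbf n(x)h^{-1}=\mathbf n(g_1xg_2^{-1})$ for $h=h(g_1,g_2)$. Let $\mathfrak b$ be the space of $x$ with $x_{ij}=0$ for $i>j$, so that $\mathbf n(\mathfrak b)\subset N_n$. The set
$$S=\{y\in\M_{m',m}(F):\ \theta(\mathbf n(x))=\theta(Tr(yx))\text{ for all }x\in\mathfrak b\}$$
consists of the matrices formed by the first $m'$ rows of an element of $N_m$.

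For a compact open $\Omega\subset\M_{m',m}(F)$, define $f_\Omega$ by $\int f_\Omega(x)\theta(Tr(yx))dx=\1_\Omega(y)$, and put
$$W_\Omega(g)=\int f_\Omega(x)W(g\mathbf n(x))dx.$$
Then $W_\Omega\in W(\pi,\theta)$ is additive in $\Omega$, and $W_\Lambda=W$ for a large lattice $\Lambda$. Fix $h\in H_n$. The function $x\mapsto W(h\mathbf n(x))$ transforms under $g_1^{-1}\mathfrak bg_2$ by a character, whose extensions to $\M_{m,m'}(F)$ are parametrised by $S_h=g_2^{-1}Sg_1$. Integrate first along $g_1^{-1}\mathfrak bg_2$. By Fourier inversion the inner integral is $W(h\mathbf n(x))\int_{S_h}\1_\Omega(y)\theta(-Tr(yx))dy$. Therefore
\begin{equation}\label{supp}W_\Omega(h)\neq0\ \Longrightarrow\ \Omega\cap S_h\neq\emptyset.\end{equation}

For $y\in\M_{m',m}(F)$ and $v\in F^m$, let $d(y,v)$ be $\det y$ if $n$ is even, and $\det\binom yv$ if $n$ is odd. By the description of $S$,
\begin{equation}\label{det}d(y,l_n(h))=\Delta(h)\qquad\text{for all }y\in S_h.\end{equation}
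The characteristic function $\varphi$ of $\w^k\o^*$ is locally constant on $F$. So there are finite partitions $\Lambda=\sqcup\,\Omega_i$ and $\mathrm{supp}(\Phi)=\sqcup\,\Omega'_j$ into compact open sets, such that $\varphi\circ d$ takes a constant value $c_{ij}$ on $\Omega_i\times\Omega'_j$. By (\ref{supp}) and (\ref{det}), for every $h\in H_n$,
$$\varphi(\Delta(h))W(h)\Phi(l_n(h))=\sum_{i,j}c_{ij}W_{\Omega_i}(h)(\1_{\Omega'_j}\Phi)(l_n(h)).$$
Integration gives the first assertion. If $n$ is even, then $d$ does not involve $v$, and we take $W'=W_\Omega$ with $\Omega=\{y\in\Lambda:val(\det y)=k\}$.
\end{proof}

\section{The local Bump-Friedberg factors}

\subsection{The functional equation}

We want to prove that, for all $\alpha,\beta,W$ and $\Phi$,
\begin{equation}\label{eqfct}
\frac{\widetilde\Psi(W,\Phi)}{\widetilde L^{Gal}}=\e^{Gal}\,\frac{\Psi(W,\Phi)}{L^{Gal}}.
\end{equation}
By Theorem 1.1 of \cite{JLS}, this holds, as an identity of meromorphic functions, for generic representations over archimedean fields and for principal series over $p$-adic fields. That theorem is stated for $\alpha=\1$, with the sign $\omega_\pi(-1)^n$, and with $\widehat\Phi(-x)$ in place of $\widehat\Phi(x)$ when $n$ is odd. The substitution $h\mapsto-h$, and the replacement of $(\pi,\beta)$ by $(\alpha\otimes\pi,\beta\alpha^{-2})$, give (\ref{eqfct}), since $\det w=(-1)^{m'}$.

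\begin{LM}\label{red}
The validity of (\ref{eqfct}) for $\pi$ does not depend on $\theta$. In a family $\pi_u$, it is a Zariski closed condition on $(q^{u_1},\dots,q^{u_r})$. If it holds for all irreducible products of cuspidal representations, then it holds for all representations of Whittaker type.
\end{LM}
\begin{proof}
Replacing $\theta$ by $\theta(a\,\cdot)$ replaces $W(g)$ by $W(\diag(a^{n-1},\dots,a,1)g)$. By a change of variables, this multiplies $\Psi$ by a unit of $R$, and it multiplies $\widetilde\Psi$ by the same unit times
$$\omega_\pi(a)^n\big(\alpha(a)|a|^{s_1-1/2}\big)^n\big(\beta(a)|a|^{s_2-1/2}\big)^{n(n-1)/2}.$$
The latter is also the factor by which $\e^{Gal}$ changes. Next, by Proposition \ref{rat}, after clearing denominators (\ref{eqfct}) says that certain elements of $D\otimes R$ specialise to $0\in R$ at $u$. This is a closed condition. Under the last hypothesis, (\ref{eqfct}) thus holds for all products $\pi'$ of cuspidal representations, as these are generically irreducible. Any $\pi$ of Whittaker type embeds in such a $\pi'$, and $W(\pi,\theta)\subset W(\pi',\theta)$ by exactness of the twisted Jacquet functor. Finally $\e^{Gal}\widetilde L^{Gal}/L^{Gal}$ is the same for $\pi$ and $\pi'$, since $\gamma$-factors do not depend on the monodromy operator.
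\end{proof}

\begin{LM}\label{glob}
Let $\Pi$ be a unitary cuspidal automorphic representation of $GL(n)$ over a number field, and let $v$ be a finite place. If (\ref{eqfct}) holds for $\Pi_{v'}$ at all places $v'\neq v$, then it holds for $\Pi_v$.
\end{LM}
\begin{proof}
Extend $\alpha,\beta$ to Hecke characters. The global integral of \cite{BF} pairs a cusp form, multiplied by $\xi$, with the mirabolic Eisenstein series in $h^\circ$. It is meromorphic and unfolds to $\prod\Psi(W_{v'},\Phi_{v'})$. The functional equation of the Eisenstein series identifies it with the continuation of $\prod\widetilde\Psi(W_{v'},\Phi_{v'})$. The twists do not affect the unfolding, as they are trivial on rational points and on unipotent subgroups.

On the other hand, the products over all places satisfy $\prod L^{Gal}=\prod\e^{Gal}\prod\widetilde L^{Gal}$. For the twisted exterior square, this is the functional equation of \cite{Sh2} together with the equality of Shahidi's local factors with the Galois factors (\cite{CST}, \cite{She}). Dividing, we find that the product of the identities (\ref{eqfct}) over a large finite set of places is true. It remains to choose data with nonzero integral at the places other than $v$. At finite places use Proposition \ref{her}. At infinite places, take $W$ with nonzero mirabolic integral (the Kirillov model contains all smooth functions with compact support modulo $N_n$), and $\Phi\geq0$ concentrated near $e$.
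\end{proof}

\begin{prop}\label{char0}
Equation (\ref{eqfct}) holds for all $\pi$ of Whittaker type if $F$ is $p$-adic.
\end{prop}
\begin{proof}
Write $F=k_v$ with $k$ a number field, and $G=GL(n)$. Let $\Sigma$ be a finite set of finite places. For each $v'\in\Sigma$, let $\mathfrak z_{v'}\neq0$ be an element of the Bernstein centre of $G(k_{v'})$ supported on one component, at least one of these components being cuspidal. We claim that there is a unitary cuspidal $\Pi$, unramified at the finite places outside $\Sigma$, with $\mathfrak z_{v'}(\Pi_{v'})\neq0$ for $v'\in\Sigma$.

Choose $f=\otimes f_{v'}$ with $f(1)\neq0$ as follows. On $\Sigma$, take $f_{v'}\in\mathfrak z_{v'}\sm_c(G(k_{v'}))$. At the other finite places, take the characteristic function of $K_n$. At infinity, take a support so small that $\mathrm{supp}(f)\cap G(k)=\{1\}$. The series $\sum_{\gamma\in G(k)}f(\gamma g)$ is nonzero, compactly supported modulo $G(k)$, and cuspidal. So it pairs nontrivially with a form $\varphi$ in some unitary cuspidal $\Pi$. The pairing equals $(\Pi(f)\varphi)(1)$, hence $\Pi(f)\neq0$, which proves the claim.

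Take first $\Sigma=\{v\}$. By \cite{JLS} and Lemma \ref{glob}, (\ref{eqfct}) holds for an unramified twist of any given cuspidal representation. Such a twist only shifts the variables, so (\ref{eqfct}) holds for all cuspidal representations over all $p$-adic fields.

Now let $\pi_u$ be a family of products of cuspidal representations, and suppose that the closed set where (\ref{eqfct}) holds is proper. The torus of parameters is finite over the corresponding Bernstein component. So there is $\mathfrak z_v\neq0$, supported on this component, which vanishes on this closed set and wherever $\pi_u$ is reducible. Apply the claim to $\Sigma=\{v,v'\}$, with a cuspidal component at $v'$. Then $\Pi_v$ is some $\pi_u$ for which (\ref{eqfct}) fails, contradicting Lemma \ref{glob}. We conclude by Lemma \ref{red}.
\end{proof}

\begin{thm}\label{FE}
Equation (\ref{eqfct}) holds for every representation of Whittaker type over every non-archimedean local field.
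\end{thm}
\begin{proof}
We may assume that $F$ has positive characteristic and that $\pi$ is irreducible. We transfer Whittaker functions to a close field, as in \cite{Le}. Fix $W,\Phi,\alpha,\beta$, and $l\geq1$ such that $K_n(l)$ fixes $W$. By Lemma \ref{red} we may assume that $\theta$ has conductor $\w^l\o$. Let $\l$ be the Whittaker functional, $p_l$ the projector on $E=\pi^{K_n(l)}$, and $\w^\mu=\diag(\w^{\mu_1},\dots,\w^{\mu_n})$. For $x\in E$,
\begin{equation}\label{hecke}
\l(\w^\mu x)=\l(p_l\w^\mu x)\ \text{ if }\mu_1\geq\dots\geq\mu_n,\qquad\l(\w^\mu x)=0\ \text{ otherwise}.
\end{equation}
The first equality follows from the Iwahori decomposition of $K_n(l)$, and the second from the invariance of $x$ under $N_n\cap K_n(l)$. As $E$ is $K_n$-stable, it follows that $\l|_E\neq0$, and that $\l|_E$ and the Hecke action determine the Whittaker functions of $E$.

The hyperplane $E_0=\ker\l|_E$ has finite dimension, so it is killed by averaging against $\theta^{-1}$ over a large compact subgroup $d^{-1}N_n(\o)d$, with $d$ of the form $\w^\mu$. Choose $l'\geq l$ with $d^{-1}K_n(l')d\subset K_n(l)$. Then
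\begin{equation}\label{rel}\int_{N_n(\o)}\theta^{-1}(d^{-1}yd)\,\pi(y)\,p_{l'}\pi(d)x\,dy=0\qquad(x\in E_0)\end{equation}
is a relation in the module $\pi^{K_n(l')}$ over the Hecke algebra of level $l'$.

For any $L$ there is a $p$-adic field $F'$ with $\o/\w^L\simeq\o'/\w'^L$, where $\w$ maps to $\w'$. For $L$ large the following holds. Matching the double cosets of $k_1\w^\mu k_2$ and $k'_1\w'^\mu k'_2$, for $k_i\in K_n$ corresponding to $k'_i$, identifies the Hecke algebras of level $l'$ \cite{K}. The parameters of $\pi$ and of its transfer $\pi'$ correspond under Deligne's isomorphism (\cite{Ga}, \cite{ABPS}). This isomorphism preserves $L$- and $\e$-factors, for a character $\theta'$ of conductor $\w'^l\o'$ matching $\theta$ on $\w^{l-L}\o/\w^l\o$ \cite{D2}. For $L$ large, $\alpha,\beta$ and $\Phi$ also transfer, compatibly with the Fourier transform.

By (L2), $\pi'$ is generic. Its Whittaker functional kills the transfer of $E_0$ by (\ref{rel}), and is nonzero on the transfer of $E$ by (\ref{hecke}) for $F'$. We normalise it to agree with $\l$ there. Then (\ref{hecke}) gives $W'(\w'^\mu k')=W(\w^\mu k)$ for all $\mu$ and all corresponding $k,k'$, hence the same equality for $\widetilde{W'}$ and $\widetilde W$. By the Iwasawa decomposition, $\Psi$ and $\widetilde\Psi$ are given by the same series over $F$ and $F'$. We conclude by Proposition \ref{char0}.
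\end{proof}

\subsection{Equality with the Galois factor}

\begin{prop}\label{hol}
If $\pi$ is of Whittaker type, then $I(\pi)\subset L^{Gal}R$.
\end{prop}
\begin{proof}
In a family $\pi_u$, consider the rational function $\Psi(W_f,\Phi)/L^{Gal}$ on the torus $\mathrm{Spec}(D\otimes R)$. By Proposition \ref{rat}, each component of its polar divisor has an equation $bX^iY^j=1$ with $b\in D^\times$, $i,j\geq0$ and $i+j>0$. It therefore meets the curve $u=0$, $s_1=s_2$. But the function is regular at the points of this curve with $Re(s_1)>0$, by Proposition \ref{rat}. It is regular at those with $Re(s_1)<1$, by Theorem \ref{FE} and the same proposition for $\widetilde\Psi$. So it has no poles.
\end{proof}

\begin{thm}\label{equal}
Let $F$ be any non-archimedean local field, $\pi$ an irreducible representation of $G_n$, and $\alpha,\beta$ characters of $F^*$. Then
$$I(\pi)=L(s_1,\phi_\pi\otimes\alpha)L(s_2,\Lambda^2\phi_\pi\otimes\beta)\,\C[q^{\pm s_1},q^{\pm s_2}].$$
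\end{thm}
\begin{proof}
We replace $\pi$ by the representation $\d_1\times\dots\times\d_r$ of Langlands type above it, and argue by induction on $r$. By Proposition \ref{hol}, $\mathcal J=I(\pi)/L^{Gal}$ is an ideal of $R$. By the Nullstellensatz, it suffices to show that its zero set $\mathcal Z$ is empty. By Theorem \ref{FE}, $(s_1,s_2)\in\mathcal Z$ if and only if $(1-s_1,1-s_2)$ lies in the analogous set for $(\widetilde\pi,\alpha^{-1},\beta^{-1})$. Write $x_i=Re(s_i)$.

By induction and Proposition \ref{her}, $L^{Gal}(\d_2\times\dots\times\d_r)\in I(\pi)$, this factor being $1$ if $r=1$. So $\mathcal J$ contains the inverse of
$$L(s_1,\phi_{\d_1}\otimes\alpha)L(s_2,\Lambda^2\phi_{\d_1}\otimes\beta)\prod_{j>1}L(s_2,\phi_{\d_1}\otimes\phi_{\d_j}\otimes\beta).$$
By (L1), and the same argument for $\widetilde\pi$, every point of $\mathcal Z$ satisfies
\begin{align}
x_1+e_1\leq0\quad&\text{or}\quad x_2+e_1+e_r\leq0,\label{a}\\
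x_1+e_r\geq1\quad&\text{or}\quad x_2+e_1+e_r\geq1.\label{b}
\end{align}
The two conditions on the right are incompatible. So for fixed $s_2$, the real number $x_1$ is confined to a half-line, and $\mathcal Z$ contains no line $Y=y$.

Suppose that $\mathcal Z$ has a point, with $Y$-coordinate $y$. By what precedes, there is $P\in\mathcal J$ with $P(X,y)\not\equiv0$. Expand $PL_1=\sum_kp_k(Y)X^k$, where $p_k\in\C[Y^{\pm1}]$, and choose $k$ with $p_k(y)\neq0$. Proposition \ref{cut}, applied to $PL_1L_2\in I(\pi)$, gives $p_kX^kL_2\in I(\pi)$, that is $p_k/L_1\in\mathcal J$. Hence $L_1$ has a pole at our point, and $x_1+e_r\leq0$ by (L1). The same argument for $\widetilde\pi$ gives $x_1+e_1\geq1$. So both conditions on the left of (\ref{a}) and (\ref{b}) fail, and both conditions on the right hold. This is absurd.
\end{proof}

Recall that $L^{lin}(s,\alpha,\pi)$ is the Euler factor generating the $\C[q^{\pm s}]$-span of the integrals with $\beta=\1$, $s_1=s+1/2$ and $s_2=2s$. It is written $L^{lin}(s,t,\pi)$ when $\alpha=|.|^t$. Specialising Theorem \ref{equal}, we obtain the following.

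\begin{cor}\label{lin}
For every irreducible $\pi$, the bilinear form $\Psi/L^{Gal}$ is nonzero at every point $(s_1,s_2)$. For every character $\alpha$,
$$L^{lin}(s,\alpha,\pi)=L(s+1/2,\phi_\pi\otimes\alpha)L(2s,\Lambda^2\phi_\pi).$$
In particular, in the notation of \cite{M2}, $L^{lin}(s,t,\pi)=L^{BF}(s,t,\pi)$ for all $t\in\C$.
\end{cor}

\begin{rem}
The proof of Theorem \ref{equal} uses only Section 2, Proposition \ref{hol}, and the functional equation up to a unit. For $F$ $p$-adic and $\alpha=\beta=\1$, the last two are already in \cite{M2} (Proposition 3.2, Theorem 3.3, and Corollary 3.2 with $1-s$ read as $1/2-s$).
\end{rem}

\section{Test vectors for generic representations}

In this section $F$ is $p$-adic, $\alpha=\beta=\1$, and $\pi$ is irreducible and generic. We put $V=W(\pi,\theta)$ and $\Psi^*=\Psi/L^{Gal}$, and we look for a pair with $\Psi^*(W,\Phi)=1$. Changing $\theta$ multiplies $\Psi$ by a unit, which (\ref{equiv}) absorbs, so we take $\theta$ of conductor $\o$. Until Theorem \ref{test} we assume $n\geq3$, so that $m\geq2$.

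\subsection{The obstruction}

Let $\Sc_{00}$ be the space of $\Phi\in\Sc$ with $\Phi(0)=\widehat\Phi(0)=0$.

\begin{LM}\label{cyc}
Let $\Phi_0\in\Sc$ be invariant under $K^1=SL(m,\o)$, and let $\Phi_1,\dots,\Phi_k\in\Sc_{00}$. Then there is $\Phi\in\Sc$ such that $\Phi_0,\dots,\Phi_k$ lie in the span $E$ of the translates of $\Phi$ under $G^1=SL(m,F)$.
\end{LM}
\begin{proof}
As $G^1$ is transitive on $F^m-\{0\}$, the functions $\Phi_1,\dots,\Phi_k$ are combinations of finitely many $\1_{eg_jC}$, with $C$ a compact open subgroup of $G^1$. Let $\varphi=\1_{eC'}$, where $C'=\cap_jg_jCg_j^{-1}$. Averaging $\1_{eC'g_j}$ over $C$ gives a positive multiple of $\1_{eg_jC}$. So $\Phi_1,\dots,\Phi_k$ are combinations of translates of $\varphi$, and since they have integral zero, they are combinations of the $g\varphi-\varphi$. Replacing $\varphi$ by a translate, we may assume that its stabiliser is not contained in $K^1$.

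Let $\varphi^\natural$ be the average of $\varphi$ over $K^1$, and put $\Phi=\Phi_0+\varphi-\varphi^\natural$. Then $E$ contains $\Phi^\natural=\Phi_0$, and it contains $g\Phi-\Phi=g\varphi-\varphi$ for $g\in K^1$. So the stabiliser of the class of $\varphi$ in $\Sc/E$ strictly contains $K^1$. It is all of $G^1$, because $K^1$ is a maximal subgroup.
\end{proof}

The two $G^1$-invariant forms $\Phi(0)$ and $\widehat\Phi(0)$ prevent this lemma from holding for arbitrary $\Phi_i$. We now isolate the resulting obstruction. Let $\tau$ be the automorphism of $R$ such that $\tau(\xi(h))=\xi(h)|h^\circ|$. It shifts $(s_1,s_2)$ by $(0,1)$ if $n$ is even, and by $(1,1)$ if $n$ is odd. Let $J_1$ be the ideal spanned by the $\Psi^*(W,\Phi)$ with $\Phi(0)=0$, and $J_2$ the ideal spanned by the $\tau\Psi^*(W,\Phi)$ with $\widehat\Phi(0)=0$. There are linear maps $\ell_i:V\to R/J_i$ with
$$\Psi^*(W,\Phi)\equiv\Phi(0)\ell_1(W)\bmod J_1,\qquad\tau\Psi^*(W,\Phi)\equiv\widehat\Phi(0)\ell_2(W)\bmod J_2.$$
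They are surjective by Theorem \ref{equal}, and $\ell_i(hW)=\xi(h)^{-1}\ell_i(W)$ by (\ref{equiv}). In particular, if $Z=\omega_\pi(\w)\xi(\w I_n)$, then $Z-1\in J_1\cap J_2$.

The image $\mathcal N$ of $(\ell_1,\ell_2)$ is an $R$-submodule of $R/J_1\times R/J_2$ which surjects on both factors. By Goursat's lemma, there are an ideal $J\supset J_1+J_2$ and a unit $\eta$ of $R/J$ such that
$$\mathcal N=\{(a,b):\ b\equiv\eta a\bmod J\}.$$

\begin{prop}\label{obs}
If $J=R$, or if $\eta$ is the class of a constant $c\in\C^*$, then $\Psi^*(W,\Phi)=1$ for some pair $(W,\Phi)$.
\end{prop}
\begin{proof}
If $J=R$, put $c=1$. Choose $W$ with $(\ell_1(W),\ell_2(W))=(1,c)$, and a $K^1$-invariant $\Phi_0$ with $\Phi_0(0)=1$ and $\widehat\Phi_0(0)=c^{-1}$. Then $1-\Psi^*(W,\Phi_0)\in J_1\cap\tau^{-1}J_2$.

Let $J_{00}$ be the ideal spanned by $\Psi^*(V,\Sc_{00})$. We have $\Psi^*(\cdot,\Phi(\w\,\cdot))=Z^{-1}\Psi^*(\cdot,\Phi)$. If $\Phi(0)=0$ then $\Phi-q^{-m}\Phi(\w\,\cdot)\in\Sc_{00}$, and if $\widehat\Phi(0)=0$ then $\Phi-\Phi(\w\,\cdot)\in\Sc_{00}$. So $J_{00}$ contains $(Z-q^{-m})J_1$ and $(Z-1)\tau^{-1}J_2$, hence $J_1\cap\tau^{-1}J_2$. Thus
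$$1=\Psi^*(W,\Phi_0)+\sum_{i=1}^k\Psi^*(W_i,\Phi_i),\qquad\Phi_i\in\Sc_{00}.$$
Take $\Phi$ as in Lemma \ref{cyc}. For $g\in G^1$, embedded in the block $h^\circ$, we have $\Psi^*(W',g\Phi)=\Psi^*(g^{-1}W',\Phi)$. So every term lies in the vector space $\Psi^*(V,\Phi)$.
\end{proof}

We compute $\eta$ by means of the next two lemmas.

\begin{LM}\label{howe}
There are $W_0\in V$ and $c_1,c_2\in\C^*$ such that
$$\ell_1(wW_0)=\frac{c_1}{\e^{Gal}\widetilde L^{Gal}},\qquad\ell_2(W_0)=\frac{c_2}{\tau(L^{Gal})}.$$
\end{LM}
\begin{proof}
We use a Howe vector. Let $C_l$ be the group of $g$ with $(g-I_n)_{ij}\in\w^{(2i-2j+1)l}\o$. It is a diagonal conjugate of $K_n(l)$, and $\theta_l(g)=\theta(\sum g_{i,i+1})$ is a character of it. Take $W$ with $W(1)=1$, fixed by $K_n(l)$, and let $W_0$ be its projection on the $\theta_l$-eigenspace of $C_l$. The Iwahori decomposition gives $W_0(1)=1$. Moreover $W_0$ is fixed by $C=C_l\cap H_n$.

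Let $1\leq k<n$, and let $h\in H_k$ satisfy $W_0(h)\neq0$. Equivariance under the column $k+1$ of $C_l\cap N_n$ forces the last row of $h$ to be that of an element of $C\cap H_k$. So $h\in N_k^\sigma H_{k-1}(C\cap H_k)$. By induction, the restriction of $W_0$ to $H_{n-1}$ is the characteristic function of $N_{n-1}^\sigma(C\cap H_{n-1})$. By (\ref{mir}), $\Psi(W_0,\Phi_C)$ is a positive constant. As $\widehat\Phi_C(0)\neq0$, the second formula follows.

The involution $g\mapsto w\,{}^tg^{-1}w$ preserves $C_l$ and inverts $\theta_l$, so the same computation applies to $\widetilde{wW_0}$. If $\widehat\Phi=\Phi_C$, then $\widetilde\Psi(wW_0,\Phi)$ is a positive constant and $\Phi(0)\neq0$. Theorem \ref{FE} gives the first formula.
\end{proof}

\begin{LM}\label{root}
If $\sigma$ is a symplectic Langlands parameter, then $\e(1/2,\Lambda^2\sigma,\theta)=1$. Equivalently $\e(0,\Lambda^2\sigma,\theta)=q^{f(\Lambda^2\sigma)/2}$, where $f$ is the exponent of the conductor.
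\end{LM}
\begin{proof}
View parameters as representations of $W_F\times SL(2,\C)$, and write $\Lambda^2\sigma=\oplus V_j\otimes S_j$ with $S_j$ irreducible of dimension $j$. The root number is $\prod\e(1/2,V_j,\theta)^j\det(-Fr|V_j^{I_F})^{j-1}$. As $V_j$ is orthogonal for $j$ odd and symplectic for $j$ even, the determinant factors are $1$. So we may replace $\sigma$ by its restriction to $W_F$. This is a sum of irreducible symplectic representations, which have finite image, and of pairs $r\oplus r^\vee$. Deforming these pairs to $\nu^zr\oplus\nu^{-z}r^\vee$ does not change the root number, which is a sign depending continuously on $z$. Hence we may assume that $\sigma$ has finite image. The compact symplectic group is simply connected, so $\Lambda^2\sigma$ lifts to the spin group. Deligne's formula, which expresses orthogonal root numbers by the second Stiefel-Whitney class \cite{D1}, gives the result.
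\end{proof}

\subsection{The even case}

We use Theorem 1.1 of \cite{ALMSY}, where the sign in the split case is due to Lapid and Mao: if $n$ is even and a generic representation with parameter $\sigma$ has a nonzero $H_n$-invariant form $\ell$, then $\sigma$ is symplectic and $\ell\circ w=\e(1/2,\sigma,\theta)\ell$.

\begin{prop}\label{even}
If $n$ is even, then $\Psi^*(W,\Phi)=1$ for some pair $(W,\Phi)$.
\end{prop}
\begin{proof}
Here $Z=\omega_\pi(\w)Y^m$, so $R/J=\prod_y\C[X^{\pm1}]/J_y$, where $y$ runs over the roots of $Z-1$. Let $\eta_y$ be the components of $\eta$. The operator $E_k(P)=L_1^{-1}[L_1P]_k$ on $R$ is $\C[Y^{\pm1}]$-linear and commutes with $\tau$. By Proposition \ref{cut}, for each $W$ there is $W'$ with $\Psi^*(W',\Phi)=E_k\Psi^*(W,\Phi)$ for all $\Phi$. So $E_k$ preserves $J_1$, $J_2$ and $\mathcal N$. It therefore preserves $J$, and commutes with $\eta$ on $R/J$.

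If $J_y\neq0$, applying a suitable $E_k$ to a nonzero element shows that $L_1^{-1}\in J_y$. The same argument, with Proposition \ref{cut} applied to $\widetilde W$ and with Theorem \ref{FE}, shows that $\widetilde L_1^{-1}\in J_y$. By (L2), $J_y$ is then the unit ideal.

If $J_y=0$, then $\eta_y$ is a multiple of a power of $X$ and commutes with $E_0$, so it is constant. We evaluate it at $s_1=s+1/2$, $s_2=2s$, where $q^{-2s}=y$. At this point $\xi=\nu^s$, so $\ell_1$ specialises to a nonzero $H_n$-invariant form $\ell$ on $\nu^s\pi$. Hence $\sigma=\nu^s\phi$ is symplectic. By (L2), the number $b=L(1/2,\sigma)^{-1}L(1,\Lambda^2\sigma)^{-1}$ is nonzero. Lemma \ref{howe} gives
$$\eta_y\ell(W_0)=c_2b,\qquad\e(1/2,\sigma,\theta)\ell(W_0)=\frac{c_1b}{\e(1/2,\sigma,\theta)\e(0,\Lambda^2\sigma,\theta)}.$$
As $\e(1/2,\sigma,\theta)^2=1$, Lemma \ref{root} gives $\eta_y=(c_2/c_1)q^{f(\Lambda^2\phi)/2}$. This does not depend on $y$, and Proposition \ref{obs} applies.
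\end{proof}

\subsection{The odd case}

Let $n$ be odd. We write $s_1=s+a$ and $s_2=2s$, so that $\xi=\nu^s|\Delta|^a$, and we put
$$\sigma=\nu^s\phi\oplus\nu^a,\qquad\rho=\Lambda^2\sigma=\nu^{s_1}\phi\oplus\nu^{s_2}\Lambda^2\phi.$$
After a twist, Theorem 1.2 of \cite{Ge} gives the following: if the generic representation $\nu^s\pi$ has a nonzero $(H_n,|\Delta|^{-a})$-equivariant form, then
\begin{equation}\label{geng}\nu^s\phi=\nu^{-a}\oplus\sigma_0,\qquad\text{with }\sigma_0\text{ symplectic}.\end{equation}
This controls the points of $R/J$. The next lemma controls its nilpotents. For an irreducible $\pi'$, let $\phi^{ss}_{\pi'}$ be the sum of the parameters of its cuspidal support. For $\gamma\in W_F$, the function $t_\gamma(\pi')=Tr\,\phi_{\pi'}^{ss}(\gamma)$ is regular on each Bernstein component, so it lies in the Bernstein centre $\mathfrak Z$. If $\nu(\gamma)=q^{-d}$, put
$$\mathfrak z_\gamma=Y^dt_\gamma+X^d-t_{\gamma^{-1}}-Y^dX^{-d}\in\mathfrak Z\otimes R.$$
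Thus $\mathfrak z_\gamma(\pi)=q^{-ds}\big(Tr\,\sigma^{ss}(\gamma)-Tr\,\sigma^{ss}(\gamma^{-1})\big)$.

\begin{LM}\label{centre}
One has $\mathfrak z_\gamma(\pi)\in J$ for all $\gamma\in W_F$.
\end{LM}
\begin{proof}
We first show that $\mathfrak z_\gamma(\pi')$ vanishes at any point $(s_1,s_2)$ at which an irreducible $\pi'$ has a nonzero $(H_n,\xi^{-1})$-equivariant form. Write $\nu^s\pi'$ as a quotient of a product of cuspidal representations $\rho_1\times\dots\times\rho_r$. The Mackey theory of Section 3 of \cite{M1} gives an involution of the indices with the following properties. Exchanged indices $i\neq j$ satisfy $\rho_j\simeq\rho_i^\vee$. For each fixed index $i$, the representation $\rho_i$ is distinguished by the character
$$(|g^+|/|g^-|)^{-a+\frac12(\sum_{j>i}d_j-\sum_{j<i}d_j)}$$
of a Levi subgroup $G_{n_i^+}\times G_{n_i^-}$. Here $d_j=n_j^+-n_j^-$ for $j$ fixed, $d_j=0$ otherwise, and $\sum d_j=1$. If a fixed $\rho_i$ is not a character of $G_1$, then $d_i=0$ (\cite{M0}, Theorem 3.1), and $\rho_i$ has a Shalika model (\cite{M2}, Proposition 2.1), so it is self-dual \cite{JR}. The other fixed indices are the steps $d_i=\pm1$ of a walk from $0$ to $1$. A step from $k$ to $k+1$ has $\rho_i=\nu^{-a-k}$, and a step from $k+1$ to $k$ has $\rho_i=\nu^{a+k}$. These steps pair off, except for one step from $0$ to $1$. So $\nu^s\phi_{\pi'}^{ss}\oplus\nu^a$ is self-dual, as required.

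Let $H^0$ be the subgroup of $H_n$ defined by $|g_1|=|g_2|=1$. For any smooth representation $V'$ of $G_n$, the coinvariants $V'_{H^0}$ form a $\mathfrak Z\otimes R$-module, in which $\xi(h)^{-1}\in R$ acts as $h$. We claim that $\mathfrak z_\gamma$ kills it. It suffices to treat $V'=\sm_c(G_n)$ with left translation, for which $V'_{H^0}=\sm_c(H^0\backslash G_n)$. Decompose $L^2(H^0\backslash G_n)$ under $H_n/H^0\simeq\Z^2$, and then under $G_n$. By the Plancherel theorem \cite{Ber}, the elements of $V'_{H^0}$ are separated by the forms $f\mapsto\ell'(\pi'(f)v)$, where $\pi'$ is irreducible, $v\in\pi'$, and $\ell'$ is equivariant under a character of $H_n/H^0$. By the first paragraph, these forms vanish on $\mathfrak z_\gamma V'_{H^0}$, which proves the claim. The lemma follows, because $\ell_1$ makes $R/J$ a quotient of $V_{H^0}$.
\end{proof}

\begin{prop}\label{odd}
If $n$ is odd, then $\Psi^*(W,\Phi)=1$ for some pair $(W,\Phi)$.
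\end{prop}
\begin{proof}
If $\pi$ is unramified, the spherical data work \cite{BF}, so we assume that it is not. Put $P_+=L(1,\rho)^{-1}$ and $P_-=L(1,\rho^\vee)^{-1}$, which lie in $R$. As $w\in H_n$ and $\xi(w)=1$, Lemma \ref{howe} gives
\begin{equation}\label{eta}\eta\,c_1P_-=c_2\,\e^{Gal}P_+\quad\text{in }R/J.\end{equation}
At each zero of $J$, the map $\ell_1$ specialises to a nonzero equivariant form, so (\ref{geng}) holds. This leaves finitely many values of $X$. Since $Z=\omega_\pi(\w)XY^{m'}$ equals $1$ in $R/J$, this ring is Artinian. At a zero of $J$, the parameter $\sigma$ is symplectic, and
$$\rho=\Lambda^2\sigma_0\oplus\nu^a\sigma_0\oplus\nu^{-a}\sigma_0\oplus\1$$
is a self-dual summand of $\phi\otimes\phi^\vee$. So there $P_+=P_-\neq0$ by (L2), and $\e^{Gal}=q^{f(\rho)/2}$ by Lemma \ref{root}. By (\ref{eta}), $\eta$ takes the same value $(c_2/c_1)q^{f(\rho)/2}$ at all zeroes of $J$. By Proposition \ref{obs}, it remains to show that $\eta$ is constant in each local factor $A\neq\C$ of $R/J$.

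Let $(s,a)$ describe the closed point of $A$, and let $U\in A$ be the square root of $Y$ lifting $q^{-s}$. There is a surjection $A\to\C[\varepsilon]/(\varepsilon^2)$. Write the images of $U$ and $X/U$ as $q^{-s}(1+y\varepsilon)$ and $q^{-a}(1+x\varepsilon)$, so that $(x,y)\neq(0,0)$. The relation $Z=1$ gives $x=-ny$. The coefficient of $\varepsilon$ in Lemma \ref{centre} then gives
$$Tr(\nu^s\phi^{ss})(\gamma)+Tr(\nu^s\phi^{ss})(\gamma^{-1})=n\big(\nu^a(\gamma)+\nu^{-a}(\gamma)\big)$$
whenever $d\neq0$. This extends to all $\gamma$, because in a finite dimensional representation the identity is a combination of positive powers of a Frobenius element. So all constituents of $\nu^s\phi^{ss}$ are $\nu^{\pm a}$. As $\pi$ is ramified, the monodromy operator $N$ is nonzero, and $\nu^{2a}=\nu^{\pm1}$. As $\pi$ is generic, $\nu^a$ and $\nu^{-a}$ are not both summands of $\nu^s\phi$. Hence $\sigma_0$ is the sum of $m'$ copies of the indecomposable parameter with constituents $\nu^a,\nu^{-a}$. It follows that $f(\phi)=m'$ and $f(\Lambda^2\phi)=m'^2$. So $\e^{Gal}$ is a constant multiple of $(XY^{m'})^{m'}$, and is constant in $A$.

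It remains to check that $P_+=P_-$ in $A$. By Lemma \ref{centre}, the Frobenius has the same characteristic polynomial over $A$ on the Weil-Deligne representations $\sigma$ and $\sigma^\vee$, hence on $\rho$ and $\rho^\vee$. Write $\rho=\rho_{-1}\oplus\rho_0\oplus\rho_1$, where the eigenvalues on $\rho_j$ reduce to $q^{-j}$, and put $F_j(T)=\det(1-T\,Fr|\rho_j)$. By uniqueness in Hensel's lemma, the $F_j$ are the same for $\rho$ and $\rho^\vee$. The map $N:\rho_{-1}\to\rho_0$ is injective and $N:\rho_0\to\rho_1$ is surjective, because $P_+$ and $P_-$ are units. Therefore
$$\det(1-T\,Fr|\ker N)=F_0(T)F_1(T)/F_1(qT).$$
The same formula holds for $\rho^\vee$. Taking $T=q^{-1}$ gives $P_+=P_-$, and (\ref{eta}) shows that $\eta$ is constant in $A$.
\end{proof}

\begin{thm}\label{test}
Let $F$ be a $p$-adic field, $\pi$ an irreducible generic representation of $G_n$ with $n\geq1$, and $\alpha=\beta=\1$. There are $W\in W(\pi,\theta)$ and $\Phi\in\sm_c(F^m)$ such that, for all $s_1$ and $s_2$,
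$$\Psi(W,\Phi)=L(s_1,\phi_\pi)L(s_2,\Lambda^2\phi_\pi).$$
\end{thm}
\begin{proof}
For $n\geq3$ this is Propositions \ref{even} and \ref{odd}. For $n=1$, $\Psi$ is a Tate integral. For $n=2$, it is the product of $\int W(\diag(x,1))|x|^{s_1-1/2}d^*x$ and $\int\Phi(x)\omega_\pi(x)|x|^{s_2}d^*x$, and each of these attains its $L$-factor.
\end{proof}

\end{document}
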